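# Optimal Prediction Intervals for Synthetic Controls at Every Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how short a valid synthetic control (SC) prediction interval can be. The result covers Gaussian donor panels with separable covariance, and allows any convex constraint on the weights, any temporal covariance, any number of donors and any horizon. The optimal length is a Gaussian forecast error, evaluated at the radius where the entropy of the constraint set balances the effective sample size. With $J\ge T_0$ random-walk donors, $T_0$ pre-treatment periods and simplex weights, intervals of bounded length exist up to a horizon of order $(T_0/\log J)^{2/3}$ and no further, even under exact cointegration. The ordinary SC weights attain the critical radius without tuning. We also construct finite-sample intervals that remain valid without cointegration, and a distribution-free interval that reaches the same horizon for non-Gaussian integrated panels.

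## 1 Introduction

Abadie, Diamond and Hainmueller (2010) studied California's tobacco program by fitting weights for 38 states to 19 years of data, and then used those weights for the next 12 years. Three features of that study recur throughout applied SC work. Donors outnumber periods, outcomes trend, and the horizon is a sizable fraction of the sample. How far past the treatment date can such a counterfactual be carried, and how precisely?

Cattaneo, Feng and Titiunik (2021, henceforth CFT) formulated SC inference as a conditional prediction problem, and Cattaneo, Feng, Palomba and Titiunik (2025) extended it to staggered adoption. The error bounds in CFT grow polynomially with the number of donors, and their out-of-sample error is handled by sensitivity analysis. Chernozhukov, Wüthrich and Zhu (2021) give conformal tests under exchangeability, or under consistency or stability of the fit. Masini and Medeiros (2021) and Mei and Shi (2024) allow many integrated regressors under sparsity. Shi, Xi and Xie (2025) and Liu and Xu (2026) propose point predictors that guard against spurious fit, and Spruk (2026) obtains finite-sample intervals from a bound on how the gap may extrapolate. To our knowledge, no existing result identifies the attainable precision with many non-stationary donors, or its dependence on the horizon.

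We solve this problem for Gaussian panels whose covariance is the product of an arbitrary temporal matrix and an arbitrary cross-sectional matrix. Theorem 1 bounds the shortest valid length from both sides, with universal constants, for every convex constraint set. For simplex weights, $J\ge T_0$ independent random walks and unit variances, the optimal squared length for the SC component at horizon $h$ is of order

$$\Big(\frac{\log J}{T_0}\Big)^{1/3}+h\Big(\frac{\log J}{T_0}\Big)^{2/3}.$$

The corresponding rate for serially independent donors is $(\log J/T_0)^{1/2}$. Integration therefore makes the counterfactual harder to predict even at $h=1$, although it makes the weights easier to estimate. With a few integrated donors, estimation error stays below the noise up to horizons of order $T_0^2$. With many, the exponent falls to $2/3$.

Local entropy has long been used to describe estimation rates (Le Cam, 1973; Birgé, 1983; Yang and Barron, 1999). Mendelson (2017) and Neykov (2023) treat general convex sets, and Pathak, Wainwright and Xiao (2024) treat ellipsoids under dependent designs. Our target is a single extrapolated value whose direction depends on the training data. For fixed designs, Donoho (1994) and Armstrong and Kolesár (2018) characterize optimal intervals, but coverage for every design is much more costly here (Remark 2). Our lower bound superposes packings at geometric scales, an idea used for sparse recovery by Do Ba, Indyk, Price and Woodruff (2010), and combines it with an identity of Guo, Shamai and Verdú (2005).

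Section 2 sets up the model and Section 3 states the main theorem. Section 4 constructs the predictor and works out examples. Section 5 gives a feasible interval that does not assume cointegration, and Section 6 concludes. Appendix A removes Gaussianity and separability for $I(1)$ panels. Proofs are in the supplemental appendix.

## 2 Setup

Unit 1 is treated after period $T_0$, and $J$ donors are never treated. At date $T=T_0+h$ the effect is $\tau_T=Y_{1T}(1)-Y_{1T}(0)$. Since $Y_{1T}(1)$ is observed, an interval for $Y_{1T}(0)$ gives one of equal length for $\tau_T$.

### 2.1 General Framework

Let $\mathbf A\in\mathbb R^n$ and $\mathbf B\in\mathbb R^{n\times J}$ hold the pre-treatment data of the treated unit and the donors. Thus $n=T_0$ when only outcomes are matched. Let $\mathbf x_T\in\mathbb R^J$ hold the donor outcomes at $T$. We assume

$$\mathbf A=\mathbf B\mathbf w_0+\mathbf U,\qquad Y_{1T}(0)=\mathbf x_T'\mathbf w_0+e_T,\qquad \mathbf w_0\in\mathcal W. \tag{2.1}$$

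The set $\mathcal W\subseteq\mathbb R^J$ is convex and $\mathbf w_0$ is non-random. The errors $\mathbf U\sim\mathsf N(0,\sigma^2\mathbf I)$, with $\sigma>0$, and $e_T\sim\mathsf N(0,\sigma_e^2)$ are independent of each other and of the donors. Taking $\sigma_e=0$ makes the target the SC component $\mathbf x_T'\mathbf w_0$.

The matrix $\mathbf X$ that stacks $\mathbf B$ on $\mathbf x_T'$ is centered Gaussian with

$$\operatorname{Cov}(X_{sj},X_{tk})=\bar K_{st}\,\Omega_{jk}. \tag{2.2}$$

Both $\bar{\mathbf K}$ and $\boldsymbol\Omega$ are arbitrary positive semidefinite matrices. The first may describe unit roots, long memory, random trends, variance breaks or explosive growth. The second may have any factor structure. Distances between weights are measured by $\|\boldsymbol\delta\|_\Omega=(\boldsymbol\delta'\boldsymbol\Omega\boldsymbol\delta)^{1/2}$, and we assume $\mathcal W$ has positive diameter.

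Let $\mathbf K$ be the pre-treatment block of $\bar{\mathbf K}$, with eigenvalues $\kappa_1\ge\dots\ge\kappa_n$, and put $\kappa_0=0$. In the eigenbasis of $\mathbf K$, the $a$th row of $\mathbf B$ is $\sqrt{\kappa_a}\boldsymbol\zeta_a'$, and

$$y_a=\sqrt{\kappa_a}\,\boldsymbol\zeta_a'\mathbf w_0+\sigma z_a\quad(1\le a\le n),\qquad \mathbf x_T=\sum_{a=0}^n\lambda_a\boldsymbol\zeta_a. \tag{2.3}$$

Here the $y_a$ are the coordinates of $\mathbf A$, and all $\boldsymbol\zeta_a\sim\mathsf N(0,\boldsymbol\Omega)$ and $z_a\sim\mathsf N(0,1)$ are independent. The numbers $\lambda_a$ are determined by $\bar{\mathbf K}$, with $\lambda_a=0$ if $a\ge1$ and $\kappa_a=0$. Each $\lambda_a\boldsymbol\zeta_a$ is observable when $\bar{\mathbf K}$ is known.

Three functions of a radius $v>0$ govern the problem.

- The **local entropy** $\mathsf{Ent}(v)$ is the largest log-cardinality of a subset of $\mathcal W$ whose points are more than $v/2$ apart and lie within $v$ of a common point of $\mathcal W$.
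- The **effective sample size** is $\mathsf{df}(v)=\sum_a s_a$, where $s_a=\kappa_av^2/(\sigma^2+\kappa_av^2)$.
- The **extrapolation error** $R(v)=R(v,\sigma)$ is defined by

$$R(v,\sigma)^2=\sum_{a=0}^n\frac{\lambda_a^2v^2\sigma^2}{\sigma^2+\kappa_av^2}=\mathbb V[vf_T\mid v\mathbf f+\mathbf U], \tag{2.4}$$

where $(\mathbf f',f_T)'\sim\mathsf N(0,\bar{\mathbf K})$ is independent of $\mathbf U$.

A weight error of size $v$ leaves the path $v\mathbf f$ in the gap between the treated unit and its synthetic control. The quantity $R(v)$ is the error of the best forecast of that path from the noisy gap.

The function $\mathsf{Ent}$ is non-increasing, because convexity lets us shrink a packing toward its center. The functions $\mathsf{df}$ and $R^2$ are non-decreasing, and grow by at most a factor $t^2$ when $v$ is multiplied by $t\ge1$. We define $R(\infty)$ as a limit.

## 3 Prediction Intervals

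Let $\mathscr H=\sigma(\mathbf B,\mathbf x_T)$. Following CFT, an interval $\mathcal I$ is $(\alpha,\pi)$-valid if

$$\mathbb P\big\{\mathbb P[Y_{1T}(0)\in\mathcal I\mid\mathscr H]\ge1-\alpha\big\}\ge1-\pi. \tag{3.1}$$

Let $L^\star$ be the infimum of $\sup_{\mathbf w_0\in\mathcal W}\mathbb E|\mathcal I|$ over intervals that satisfy (3.1) for all $\mathbf w_0\in\mathcal W$. Competing intervals may be randomized and may use $(\bar{\mathbf K},\boldsymbol\Omega,\sigma,\sigma_e)$.

Put $\Lambda=\log(1/(\alpha\pi))$ and define the critical radii

$$v(t)=\sup\{v>0:\mathsf{Ent}(v)>t\,\mathsf{df}(v)\},\qquad \underline v=v(2500),\qquad \bar v=v\big(1/(100\Lambda)\big).$$

**Theorem 1 (Optimal Length).** *Assume (2.1), (2.2) and $\alpha+\pi\le1/10$. There are universal constants $\mathfrak c,\mathfrak C>0$ such that*

$$\mathfrak c\,\{\sigma_e+R(\underline v)\}\;\le\;L^\star\;\le\;\mathfrak C\sqrt\Lambda\,\{\sigma_e+R(\bar v)\}.$$

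*Moreover, for some $\mathbf w_0\in\mathcal W$, any valid interval has length at least $\mathfrak c\{\sigma_e+R(v)\}$ with probability at least $1/20$, whenever $v<\underline v$.*

The two radii solve the same equation with different constants. They have the same order whenever doubling $v$ lowers $\mathsf{Ent}/\mathsf{df}$ by a fixed factor. In general, $\mathsf{df}$ adds over independent pre-treatment panels, so the gap between the radii corresponds to a constant factor in the amount of data. We have not optimized the constants.

The constraint set and the donor covariance enter only through the critical radius, while the horizon enters only through $R$. The same weights can therefore be used at every horizon.

**Remark 1 (Averages and Time Effects).** The last row of $\mathbf X$ may be an average over post-treatment dates, so Theorem 1 also covers average effects. If all weights in $\mathcal W$ sum to one, an arbitrary common path may be added to every unit. Subtracting one donor removes that path and leaves distances within $\mathcal W$ unchanged.

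## 4 In-Sample Uncertainty

Split $\{0,\dots,n\}$ into the odd indices $F_1$ and the even indices $F_2$. For $k=1,2$, let $\widehat{\mathbf w}_k$ be weights fitted on the pre-treatment rows of (2.3) outside $F_k$. For $a\in F_k$, let $r_a=y_a-\sqrt{\kappa_a}\boldsymbol\zeta_a'\widehat{\mathbf w}_k$, with $r_0=0$. Our predictor is

$$\widehat Y=\sum_{k=1}^2\sum_{a\in F_k}\lambda_a\big(\boldsymbol\zeta_a'\widehat{\mathbf w}_k+c_ar_a\big),\qquad c_a=\frac{\sqrt{\kappa_a}\,v^2}{\sigma^2+\kappa_av^2}. \tag{4.1}$$

It adds a forecast of the gap to the SC prediction, in the spirit of Ben-Michael, Feller and Rothstein (2021) and Liu and Xu (2026). Splitting along eigenvectors makes the two halves exactly independent, however persistent the donors are.

**Lemma 1 (Prediction Error).** *We have $\widehat Y-\mathbf x_T'\mathbf w_0=E_1+E_2$, where each $E_k$ is centered Gaussian given $\widehat{\mathbf w}_k$. Its conditional standard deviation is at most $R(v)\max\{1,\|\widehat{\mathbf w}_k-\mathbf w_0\|_\Omega/v\}$.*

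It remains to estimate the weights at the critical radius.

**Lemma 2 (General Constraints).** *Let $F$ be a set of pre-treatment rows with $D:=\sum_{a\in F}s_a\ge30\,\mathsf{Ent}(v)$. Let $\widehat{\mathbf w}$ minimize*

$$\sum_{a\in F}\frac{(y_a-\sqrt{\kappa_a}\boldsymbol\zeta_a'\mathbf w)^2}{\sigma^2+\kappa_av^2}$$

*over a maximal subset of $\mathcal W$ whose points are more than $v$ apart. With probability at least $1-2e^{-D/6}$, a minimizer exists and satisfies $\|\widehat{\mathbf w}-\mathbf w_0\|_\Omega\le8v$.*

This estimator is not practical. For simplex and lasso constraints, the usual SC estimator can replace it.

**Theorem 2 (Ordinary SC Weights).** *Assume (2.1) and (2.2), with $\mathcal W$ closed and contained in the unit $\ell_1$ ball, and $\max_j\Omega_{jj}\le\omega^2$. Let $\widehat{\mathbf w}$ minimize $\|\mathbf A-\mathbf B\mathbf w\|^2$ over $\mathcal W$. For any $v>0$ and $\gamma\in(0,1)$ such that*

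$$\mathsf{df}(v)\ge16\lceil\omega^2/v^2\rceil\log(12J/\gamma),$$

*we have $\mathbb P(\|\widehat{\mathbf w}-\mathbf w_0\|_\Omega>6v)\le\gamma$. The same holds for any subset of the rows in (2.3), with $\mathsf{df}$ summed over that subset.*

For the simplex or the $\ell_1$ ball, with $\boldsymbol\Omega=\mathbf I$ and $J$ large,

$$\mathsf{Ent}(v)\asymp v^{-2}\log J\qquad\text{for }2J^{-2/5}\le v\le1. \tag{4.2}$$

Hence the ordinary weights attain the critical radius whenever it lies in this range, up to the constant in its defining equation. They do so for every temporal covariance, and on the full sample they use no knowledge of $\mathbf K$, $\boldsymbol\Omega$ or $\sigma$.

### 4.1 Examples

Take $n=T_0$, $\sigma=1$ and $\boldsymbol\Omega=\mathbf I$, fix $(\alpha,\pi)$, and write $\phi=(\log J)/T_0$. Section SA-1 gives the calculations.

#### 4.1.1 Serially Independent Donors

If $\bar{\mathbf K}=\mathbf I$, then $\mathsf{df}(v)=T_0v^2/(1+v^2)$ and $R(v)=v$. For the simplex with $J\ge T_0$ and $\phi\to0$, Theorem 1 gives $(L^\star)^2\asymp\sigma_e^2+\phi^{1/2}$ at every horizon. The second term is the familiar rate of convex aggregation.

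#### 4.1.2 Cointegration

Let $\mathbf x_t=\sum_{s=1}^t\psi_{t-s}\boldsymbol\eta_s$, where the $\boldsymbol\eta_s$ are i.i.d. $\mathsf N(0,\mathbf I)$ and $\sum_j\psi_jz^j=(1-z)^{-d}$. The donors are integrated of order $d$, and $d=1$ gives random walks.

**Corollary 1 (Horizon Limit).** *Fix $d\in(1/2,3/2)$. Let $\mathcal W$ be the simplex or the unit $\ell_1$ ball, with $J\ge T_0$ and $\phi\to0$. Uniformly in $h\ge1$,*

$$(L^\star)^2\asymp\sigma_e^2+\phi^{1/(2d+1)}+h^{2d-1}\phi^{2d/(2d+1)}.$$

*The upper bound holds for every $\boldsymbol\Omega$ with diagonal entries at most one.*

Valid intervals of bounded length thus exist exactly when $h=O(h^\star)$, where

$$h^\star=(T_0/\log J)^{2d/(4d^2-1)}.$$

For random walks the exponent is $2/3$. When $J$ is polynomial in $T_0$, horizons proportional to $T_0$ are within reach if and only if $d<(1+\sqrt5)/4\approx0.81$. The lower bound holds under correct specification with known covariances, so it applies to every larger model.

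#### 4.1.3 Other Constraints

Keep the integrated donors. With unrestricted weights, $J\to\infty$ and $J/T_0\to0$,

$$(L^\star)^2\asymp\sigma_e^2+J/T_0+h^{2d-1}(J/T_0)^{2d}.$$

With a Euclidean ball of radius $Q$ and $J/T_0$ large, both critical radii have order $Q$. Estimating the weights then gives no worst-case gain in order over fixing them in advance.

**Remark 2 (The Role of $\pi$).** Suppose coverage of $\mathbf x_T'\mathbf w_0$ is required for every donor panel. Take random walks, the simplex and $J\ge2T_0+2$. Project $\mathbf x_T-\mathbf x_{T_0}$ onto $\{\boldsymbol\delta:\mathbf B\boldsymbol\delta=0,\ \mathbf 1'\boldsymbol\delta=0\}$, and call the result $\mathbf g$. The positive and negative parts of $2\mathbf g/\|\mathbf g\|_1$ are simplex weights that generate the same conditional law of the data. Their targets differ by $2\|\mathbf g\|^2/\|\mathbf g\|_1\ge2\|\mathbf g\|/\sqrt J$. Since $\|\mathbf g\|^2\sim h\chi^2_{J-T_0-1}$, such an interval needs length of order $\sqrt h$, however large $T_0$ is. The allowance $\pi>0$ in CFT's definition is what makes consistent prediction possible here.

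## 5 Out-of-Sample Uncertainty

In applications the variances are unknown, the constraint may be wrong, and the treated unit may have a trend of its own. We keep (2.2) and replace (2.1) by

$$\mathbf A=\mathbf B\boldsymbol\beta+\boldsymbol\xi+\mathbf U,\qquad Y_{1T}(0)=\mathbf x_T'\boldsymbol\beta+\xi_T+e_T. \tag{5.1}$$

Here $\boldsymbol\beta\in\mathbb R^J$ is unrestricted and $\sigma_e=\sigma$. The path $(\boldsymbol\xi',\xi_T)'\sim\mathsf N(0,\omega_0^2\bar{\mathbf K})$ is independent of everything else. With integrated donors and $\omega_0>0$, the treated unit is not cointegrated with them. Only $\bar{\mathbf K}$ is known.

Fix an integer $m\le n/4$ with $\kappa_{2m}>0$, and put $\gamma=\alpha\pi/9$. Let $z$ be the $1-\gamma/2$ normal quantile, and let $\chi_u$ be the $u$-quantile of $\chi^2_m$. Define $P_k=F_k\cap\{1,\dots,2m\}$ and $Q_k=F_k\cap\{n-2m+1,\dots,n\}$. The interval is built in three steps.

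1. Fit $\widehat{\mathbf w}_k$ on the rows outside $F_k$ by any method, and set
$$\widehat\nu_k^2=\chi_\gamma^{-1}\sum_{a\in P_k}r_a^2/\kappa_a,\qquad \widehat\sigma_k^2=\chi_\gamma^{-1}\sum_{a\in Q_k}r_a^2.$$
2. Compute $\widehat Y$ from (4.1) with $c_a=\kappa_a^{-1/2}$ on $P_k$ and $c_a=0$ on $Q_k$. On the rest of $F_k$, replace $(v,\sigma)$ by $(\widehat\nu_k,\widehat\sigma_k)$.
3. Report $\mathcal I=\widehat Y\pm z(\widehat\sigma_1+2\widehat V^{1/2})$, where $\widehat V=\widehat V_1+\widehat V_2$ and
$$\widehat V_k=\sum_{a\in F_k}\lambda_a^2\big\{(1-c_a\sqrt{\kappa_a})^2\widehat\nu_k^2+c_a^2\widehat\sigma_k^2\big\}.$$

**Theorem 3 (Feasible Intervals).** *Under (2.2) and (5.1), $\mathcal I$ is $(\alpha,\pi)$-valid for every $J$, $\boldsymbol\beta$, $\boldsymbol\Omega$, $\omega_0$ and $\sigma$. Let*

$$\nu^2=\omega_0^2+\max_k\|\widehat{\mathbf w}_k-\boldsymbol\beta\|_\Omega^2,\qquad \tilde\nu^2=\nu^2+\sigma^2/\kappa_{2m},\qquad \tilde\sigma^2=\sigma^2+\kappa_{n-2m+1}\nu^2.$$

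*Then, with probability at least $1-4\gamma$,*

$$|\mathcal I|\le6z\sqrt{\chi_{1-\gamma}/\chi_\gamma}\;\{\tilde\sigma+R(\tilde\nu,\tilde\sigma)\}.$$

The coverage statement has no approximation error and needs no separation of the weights from zero. The length follows the realized error of the weights, so any structure that helps the estimator also improves the bound.

Suppose (2.1) holds, $\nu\lesssim v$, and

$$\sigma^2/\kappa_{2m}\lesssim v^2\lesssim\sigma^2/\kappa_{n-2m+1}. \tag{5.2}$$

The length is then $O(\sigma+R(v))$. In Corollary 1, condition (5.2) holds at the critical radius for fixed $m$. Ordinary SC weights on each half therefore give an interval of optimal order, which stays valid if cointegration or the constraint fails.

## 6 Conclusion

The attainable precision of a synthetic control is set by a critical radius for the weights and by the difficulty of forecasting a gap of that size. With many trending donors, this limits the horizon of every method. Theorem 1 relies on Gaussianity and separability, and the interval in Theorem 3 needs the temporal covariance. Appendix A removes these three requirements for $I(1)$ panels. We do not know whether they can be removed for every temporal covariance, and we do not obtain sharp constants.

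## Appendix A: Extension to Non-Gaussian Dependent Data

Let $\mathbf z_t=(Y_{1t}(0),\mathbf x_t')'$ and $\boldsymbol\theta(\mathbf w)=(1,-\mathbf w')'$. Choose positive integers $b$, $\ell$ and $q$ such that $p:=h+\ell+q\le T_0/2$. On the first half of the sample, form the pre-averaged differences (cf. Jacod et al., 2009)

$$\bar{\mathbf z}_i=\frac1b\sum_{t=1}^b\big(\mathbf z_{(2i-1)b+t}-\mathbf z_{(2i-2)b+t}\big),\qquad 1\le i\le M:=\lfloor T_0/(4b)\rfloor.$$

Let $\widehat{\mathbf w}$ minimize $\sum_i(\boldsymbol\theta(\mathbf w)'\bar{\mathbf z}_i)^2$ over the simplex. Define

$$g_t=\boldsymbol\theta(\widehat{\mathbf w})'\mathbf z_t,\qquad \bar g_t=\ell^{-1}\sum_{s=0}^{\ell-1}g_{t-s},\qquad S_t=g_{t+h}-\bar g_t.$$

We calibrate by split conformal prediction. Let $N=\lfloor T_0/(2p)\rfloor-1$, and let $S_{(1)}\le\dots\le S_{(N)}$ be the ordered values of $S_{T_0-p},\dots,S_{T_0-Np}$. Set $S_{(0)}=-\infty$ and $S_{(N+1)}=\infty$. With $k=\lfloor(N+1)\alpha/2\rfloor$, report

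$$\mathcal I=\mathbf x_T'\widehat{\mathbf w}+\bar g_{T_0}+[S_{(k)},S_{(N+1-k)}].$$

Our length bounds use the following conditions, with $L$ and $q\ge2$ fixed.

- **(TA.i)** $\mathbf z_t=\mathbf z_0+\sum_{s=1}^t\boldsymbol\eta_s+\boldsymbol\varepsilon_t$. The process $(\boldsymbol\eta_t,\boldsymbol\varepsilon_t)$ is stationary, and its values up to $t$ are independent of those from $t+q-1$ on.
- **(TA.ii)** The $\boldsymbol\eta_t$ are i.i.d. with covariance $\bar{\boldsymbol\Omega}$. For all $j$, $\boldsymbol\theta$ and $u$, we have $\bar\Omega_{jj}\le L$, $\mathbb Ee^{\boldsymbol\theta'\boldsymbol\eta_t}\le e^{L\boldsymbol\theta'\bar{\boldsymbol\Omega}\boldsymbol\theta/2}$ and $\mathbb Ee^{u\varepsilon_{jt}}\le e^{Lu^2/2}$.

These allow common and idiosyncratic trends, noisy donors and endogenous errors. Put $\nu(\mathbf w)^2=\boldsymbol\theta(\mathbf w)'\bar{\boldsymbol\Omega}\boldsymbol\theta(\mathbf w)$, and let $\nu_*$ be the minimum of $\nu$ over the simplex.

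**Theorem A (Distribution-Free Intervals).**

*(a) If the increments of $\mathbf z_t$ are stationary with $\beta$-mixing coefficients $\beta(\cdot)$, then*
$$\mathbb P(Y_{1T}(0)\in\mathcal I)\ge1-\alpha-(N+1)\beta(q).$$

*(b) Assume (TA.i), (TA.ii), $J\ge2$, $\phi\to0$, $b=\lceil\phi^{-1/3}\rceil$ and $p\le\alpha T_0/6$. Then $\beta(q)=0$ and*
$$|\mathcal I|=O_{\mathbb P}\big(1+\sqrt{h+\ell}\,(\nu_*+\phi^{1/3})\big).$$

*(c) Assume further that $\nu(\mathbf w_0)=0$ for some $\mathbf w_0$ in the simplex and that $\varepsilon_{jt}=0$ for donors, so that $Y_{1t}(0)=r+\mathbf x_t'\mathbf w_0+\varepsilon_{1t}$. Let $\varepsilon_{1t}$ have a fixed law with unique $\alpha/2$ and $1-\alpha/2$ quantiles. If $\ell=b$ and $h\phi^{2/3}\to0$, the endpoints of $\mathcal I-r-\mathbf x_T'\mathbf w_0$ converge in probability to those quantiles.*

When $\beta(q)=0$, running the procedure at level $\alpha\pi$ gives (3.1). Part (c) recovers the oracle interval at all horizons $h=o(h^\star)$, with the error law unknown. Corollary 1 rules out bounded length once $h/h^\star\to\infty$.

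# Supplemental Appendix

## SA-1 Details on Examples

**Entropy.** Suppose $\Omega_{jj}\le1$. Each point of the $\ell_1$ ball is the mean of a random vector in $\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_J\}$. Averaging $k$ copies shows that it lies within $k^{-1/2}$ of one of $(2J+1)^k$ points (Maurey's argument). Hence $\mathsf{Ent}(v)\le\lceil16/v^2\rceil\log(2J+1)$.

For the reverse bound, let $\boldsymbol\Omega=\mathbf I$ and $k=\lceil2/v^2\rceil\le J^{4/5}$. At most a fraction $2^k(k/J)^{k/2}$ of the $k$-subsets of donors meet a given one in more than $k/2$ elements. Greedy selection thus gives $(J/4k)^{k/2}$ subsets with pairwise overlaps at most $k/2$. Their uniform weight vectors are at distances between $v/\sqrt3$ and $v$. This proves (4.2).

A volume comparison gives $J\log2\le\mathsf{Ent}(v)\le J\log5$ for $\mathbb R^J$, and for the Euclidean ball when $v\le Q$. For the ball, $\mathsf{Ent}(v)=0$ when $v\ge4Q$, while always $\mathsf{df}\le T_0$.

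**Integrated donors.** Put $b=v^{-1/d}$. We claim that, for $1\le b\le n$ and with constants depending on $d$,

$$\mathsf{df}(v)\asymp n/b,\qquad R(v)^2\asymp v^2(b+h)^{2d-1}. \tag{SA.1}$$

We may take $b$ to be an integer. The bounds $\psi_j\asymp(1+j)^{d-1}$ and $|\psi_{j+1}-\psi_j|\lesssim(1+j)^{d-2}$ give $\mathbb E(f_{t+k}-f_t)^2\lesssim k^{2d-1}$.

Let $\mathbf P$ project onto vectors that are constant on consecutive blocks of length $b$. Then

$$\mathsf{df}(v)\le\operatorname{rank}\mathbf P+v^2\,\mathbb E\|(\mathbf I-\mathbf P)\mathbf f\|^2\lesssim n/b.$$

For the reverse bound, let $\mathbf u$ be the normalized convolution of two constant windows of length $\lceil b/2\rceil$. Its Fourier transform satisfies $|\hat u(x)|^2\lesssim b\min\{1,(bx)^{-4}\}$. Since $\mathbf u'\mathbf K^{-1}\mathbf u$ is the squared norm of the truncated $d$th difference of $\mathbf u$,

$$\mathbf u'\mathbf K^{-1}\mathbf u\lesssim\int|x|^{2d}|\hat u(x)|^2dx\lesssim b^{-2d}=v^2.$$

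Jensen's inequality gives $\mathbf u'(\mathbf I+v^{-2}\mathbf K^{-1})^{-1}\mathbf u\gtrsim1$. The trace of this matrix is $\mathsf{df}(v)$, so summing over $\lfloor n/b\rfloor$ disjoint translates of $\mathbf u$ gives $\mathsf{df}(v)\gtrsim n/b$.

Forecasting by the mean of the last $b$ observations in (2.4) gives $R(v)^2\lesssim v^2(b+h)^{2d-1}+1/b$, and $1/b=v^2b^{2d-1}$. Future innovations alone give $R(v)^2\gtrsim v^2h^{2d-1}$.

For $h\le b$, reveal every component of the innovation vector orthogonal to the normalized sum of the last $b$ pre-treatment innovations. That sum enters only $b$ observations, with coefficients $O(vb^{d-1/2})$, so its conditional variance is bounded below. Its coefficient in $f_T$ is at least of order $b^{d-1/2}$. This proves (SA.1).

For the simplex and the $\ell_1$ ball, (4.2) and (SA.1) give $\mathsf{Ent}(v)/\mathsf{df}(v)\asymp\phi\,v^{-(2d+1)/d}$. Both critical radii thus have order $\phi^{d/(2d+1)}$. Every fixed multiple of this value eventually lies in the ranges of (4.2) and (SA.1), because $J\ge T_0$ and $d/(2d+1)<3/8$. Corollary 1 follows from Theorem 1. With unrestricted weights, the same calculation gives radii of order $(J/T_0)^d$.

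**Condition (5.2).** Here $b\to\infty$ and $n/b\to\infty$. If $\kappa_{n-2m+1}v^2>1$, then $\mathsf{df}(v)\ge n/4$, contradicting (SA.1). If $\kappa_{2m}v^2\le t^{-2}$, then $\mathsf{df}(tv)\ge t^2(\mathsf{df}(v)-2m)/2$. But (SA.1) gives $\mathsf{df}(tv)\lesssim t^{1/d}\mathsf{df}(v)$. Since $1/d<2$, this is impossible for a large fixed $t$.

## SA-2 Proofs

### SA-2.1 Proof of Lemma 1

By (2.3) and (4.1), we may take

$$E_k=\sum_{a\in F_k}\lambda_a\big\{(1-s_a)\boldsymbol\zeta_a'(\widehat{\mathbf w}_k-\mathbf w_0)+c_a\sigma z_a\big\}.$$

The variables indexed by $F_k$ are independent of $\widehat{\mathbf w}_k$. The variance bound follows from $(1-s_a)^2v^2+c_a^2\sigma^2=(1-s_a)v^2$ and (2.4). ∎

### SA-2.2 Proof of Lemma 2

By maximality, some point $\bar{\mathbf w}$ of the net is within $v$ of $\mathbf w_0$. Consider another point with $\|\mathbf w-\mathbf w_0\|_\Omega=tv$. Put $G=\boldsymbol\zeta_a'(\mathbf w-\mathbf w_0)/v$ and $\bar G=\boldsymbol\zeta_a'(\bar{\mathbf w}-\mathbf w_0)/v$. The excess loss of $\mathbf w$ over $\bar{\mathbf w}$ in row $a$ is

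$$\Delta_a=s_a(G^2-\bar G^2)-2\sqrt{s_a(1-s_a)}\,z_a(G-\bar G).$$

Integrating out $z_a$ and applying Cauchy–Schwarz,

$$\mathbb Ee^{-\Delta_a/8}\le\mathbb Ee^{-s_aG^2/16+3s_a\bar G^2/16}\le(1+s_at^2/4)^{-1/4}(1-3s_a/4)^{-1/4}\le(t/4)^{-s_a/2}.$$

The last step uses $1+sx\ge(1+x)^s$ for $s\in[0,1]$ and $x>-1$. Hence $\mathbf w$ fits at least as well as $\bar{\mathbf w}$ with probability at most $(t/4)^{-D/2}$.

A ball in $\mathcal W$ of radius $r\ge v$ is covered by $e^{\mathsf{Ent}(v)}$ balls of radius $r/2$ centered in $\mathcal W$. A ball of radius $v/2$ contains at most one net point. So at most $e^{(j+4)\mathsf{Ent}(v)}$ net points have $t\in(2^{j+2},2^{j+3}]$. The union bound over $t>8$ is

$$\sum_{j\ge1}e^{(j+4)\mathsf{Ent}(v)}2^{-jD/2}\le\sum_{j\ge1}e^{-jD/6}.$$

This is at most $2e^{-D/6}$ whenever that number is below one. On the complementary event, the minimum is attained among the finitely many points with $t\le8$. ∎

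### SA-2.3 Proof of Theorem 1

**Upper bound.** By Markov's inequality, unconditional miscoverage at most $\gamma=\alpha\pi$ implies (3.1). If $\bar v=\infty$, then either $R(\bar v)=\infty$, or $\lambda_0=0$ and $\sum_{\kappa_a>0}\lambda_ay_a/\sqrt{\kappa_a}$ estimates $\mathbf x_T'\mathbf w_0$ with error $\mathsf N(0,R(\infty)^2)$.

Otherwise take $v=2\bar v$. If $\mathsf{Ent}(v)=0$, then $\mathcal W$ has diameter at most $v/2$, and any fixed weights in $\mathcal W$ will do. If not, $\mathsf{df}(v)\ge100\Lambda\,\mathsf{Ent}(v)\ge100\Lambda\log2$. Since $1\ge s_1\ge s_2\ge\cdots$, each half carries at least $(\mathsf{df}(v)-1)/2$. Lemma 2 then puts both weight vectors within $8v$ of $\mathbf w_0$, except with probability at most $\gamma/2$. By Lemma 1 and three Gaussian tail bounds,

$$\widehat Y\pm\sqrt{2\log(12/\gamma)}\,\{\sigma_e+16R(v)\}$$

has miscoverage at most $\gamma$. Finally, $R(v)\le2R(\bar v)$.

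**Lower bound.** Fix $v<\underline v$, so that $\mathsf{Ent}(v)>2500\,\mathsf{df}(v)$. We let the interval depend on $\mathcal D=(\boldsymbol\zeta_0,\dots,\boldsymbol\zeta_n,y_1,\dots,y_n)$.

*Step 1: a self-similar prior.* There is a set of $M\ge\max\{100,e^{\mathsf{Ent}(v)}\}$ points of $\mathcal W$, more than $v/200$ apart, within $v$ of some $\mathbf w^\circ$. Indeed, if the packing that defines $\mathsf{Ent}(v)$ has fewer than 100 points, take 100 equally spaced points between two of them.

Let $V_0,V_1,\dots$ be i.i.d. uniform on this set. With $\rho=1/1000$, draw the true weights as

$$\mathbf w=(1-\rho)\sum_{i\ge0}\rho^iV_i.$$

This point lies in the convex hull of the finite set, and hence in $\mathcal W$. If two such sequences first differ at index $i$, their weights are at distance at least

$$\rho^iv\{(1-\rho)/200-2\rho\}>\rho^iv/400. \tag{SA.2}$$

*Step 2: no term of the sequence can be recovered.* Let $S_a=\sqrt{\kappa_a}\boldsymbol\zeta_a'\mathbf w/\sigma$. Let $\mathcal J(u)$ be the mutual information between $\mathbf w$ and $\sqrt u\,\mathbf S+\mathbf z$, given all the $\boldsymbol\zeta_a$. For inputs with finite second moment, Guo, Shamai and Verdú (2005) show that $2\mathcal J'(u)$ equals the minimum mean squared error in estimating $\mathbf S$ from this observation.

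Estimate each $S_a$ linearly from its own coordinate. Since $\mathbb E\,\mathbb V[S_a\mid\boldsymbol\zeta_a]\le\kappa_av^2/\sigma^2$, Jensen's inequality gives, for $u\le1$,

$$2\mathcal J'(u)\le\sum_a\frac{\kappa_av^2}{\sigma^2+u\kappa_av^2}\le\frac{\mathsf{df}(v)}u.$$

Given $V_{<i}$, the unknown part of $\mathbf w$ is $\rho^i$ times a copy of $\mathbf w$. The chain rule therefore gives

$$I(V_i;\mathcal D,V_{<i})=\mathcal J(\rho^{2i})-\mathcal J(\rho^{2i+2})\le\mathsf{df}(v)\log1000.$$

Let $\widehat V_i$ be any randomized guess based on $(\mathcal D,V_{<i})$. Apply the variational formula for relative entropy to the function $\tfrac12(\log M)\mathbb 1\{\widehat V_i=V_i\}$. It yields

$$\mathbb P(\widehat V_i=V_i)\le\frac{2\{\mathsf{df}(v)\log1000+M^{-1/2}\}}{\log M}\le0.05. \tag{SA.3}$$

*Step 3: each direction remains uncertain.* Let $\mathbf w^*$ be a draw from the posterior given $\mathcal D$, conditionally independent of $\mathbf w$. Put $\Delta_a=\boldsymbol\zeta_a'(\mathbf w-\mathbf w^*)$ and $\mu_a=\min\{v,\sigma/\sqrt{\kappa_a}\}$. We show that, with $c_1=1/(4\cdot10^9)$,

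$$\mathbb P(|\Delta_a|\le c_1\mu_a)\le0.08,\qquad 0\le a\le n. \tag{SA.4}$$

Fix $a$. Let $i$ be the first index with $\epsilon:=\rho^iv\le\mu_a/50$, so that $\epsilon>\rho\mu_a/50$. Put $t=\epsilon/40000$ and $g(x)=e^{-x^2/(2t^2)}$. Draw $\mathbf w^{(1)}$ from the posterior given $(\mathcal D,V_{<i})$. Draw $\mathbf w^{(2)}$ from the posterior given the same information without row $a$. Each is obtained by drawing a whole sequence $(V_j)$.

The function $g$ is a characteristic function. So $\mathbb Eg(\Delta_a)$ is an average, over $x$, of

$$\mathbb E\big|\mathbb E[\exp(\sqrt{-1}\,x\boldsymbol\zeta_a'\mathbf w)\mid\mathcal D]\big|^2.$$

This quantity increases when $V_{<i}$ is added to the conditioning. Hence $\mathbb Eg(\Delta_a)\le\mathbb Eg(\boldsymbol\zeta_a'(\mathbf w-\mathbf w^{(1)}))$.

The expected relative entropy between the two posteriors is the information carried by $y_a$, given the other conditioning variables. It is zero for $a=0$. In general it is at most $\kappa_a\epsilon^2/(2\sigma^2)$, because $\mathbf w$ lies within $\epsilon$ of a point determined by $V_{<i}$. By Pinsker's inequality, replacing $\mathbf w^{(1)}$ by $\mathbf w^{(2)}$ changes the expectation of $g$ by at most $\sqrt{\kappa_a}\,\epsilon/(2\sigma)\le0.01$.

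The pair $(\mathbf w,\mathbf w^{(2)})$ is independent of $\boldsymbol\zeta_a$. By (SA.2) and (SA.3),

$$\mathbb Eg\big(\boldsymbol\zeta_a'(\mathbf w-\mathbf w^{(2)})\big)=\mathbb E\big(1+\|\mathbf w-\mathbf w^{(2)}\|_\Omega^2/t^2\big)^{-1/2}\le0.05+400t/\epsilon=0.06.$$

Thus $\mathbb P(|\Delta_a|\le t/2)\le0.07e^{1/8}<0.08$, which proves (SA.4).

*Step 4: the directions do not cancel.* Let $Y=\mathbf x_T'\mathbf w+e_T$ and $Y^*=\mathbf x_T'\mathbf w^*+e_T^*$, where $e_T^*$ is an independent copy of $e_T$. Then

$$Y-Y^*=\sum_a\lambda_a\Delta_a+(e_T-e_T^*).$$

Changing the sign of $(\boldsymbol\zeta_a,z_a)$ preserves both the joint law and the posterior, and reverses only $\Delta_a$. Given their absolute values, the summands therefore have independent symmetric signs.

Put $\Gamma^2=\sigma_e^2+\sum_a\lambda_a^2\mu_a^2$, which is at least $\sigma_e^2+R(v)^2$. If $\sigma_e>0$, then $e_T-e_T^*$ also satisfies (SA.4), with scale $\sigma_e$. The summands that fall below their thresholds carry an expected share of $\Gamma^2$ of at most $0.08$. By Markov's inequality, the squared summands add up to at least $c_1^2\Gamma^2/2$ with probability at least $0.84$.

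A sum with independent random signs has fourth moment at most three times its squared variance. The Paley–Zygmund inequality gives

$$\mathbb P(|Y-Y^*|\ge c_1\Gamma/8)\ge0.84\cdot(24/25)^2/3>1/4.$$

A valid interval misses $Y$ with probability at most $\alpha+\pi\le0.1$. The same holds for $Y^*$, since $(\mathcal D,Y^*)$ and $(\mathcal D,Y)$ have the same law. Hence $\mathbb P(|\mathcal I|\ge c_1\Gamma/8)>1/20$ under the prior, and so for some $\mathbf w_0$. Taking expectations and letting $v\uparrow\underline v$ completes the proof. ∎

### SA-2.4 Proof of Theorem 2

We use a form of Maurey's argument (cf. Oliveira, 2016).

**Lemma SA-1.** *Let $\mathbf S$ and $\boldsymbol\Sigma$ be positive semidefinite. Suppose $\boldsymbol\delta'\boldsymbol\Sigma\boldsymbol\delta\le\boldsymbol\delta'\mathbf S\boldsymbol\delta$ for every average $\boldsymbol\delta$ of $k$ vectors from $\{0,\pm2\mathbf e_1,\pm2\mathbf e_2,\dots\}$. Then $\boldsymbol\delta'\boldsymbol\Sigma\boldsymbol\delta\le\boldsymbol\delta'\mathbf S\boldsymbol\delta+4\max_jS_{jj}/k$ whenever $\|\boldsymbol\delta\|_1\le2$.*

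*Proof.* Let $\tilde{\boldsymbol\delta}$ average $k$ i.i.d. such vectors with mean $\boldsymbol\delta$. Then

$$\boldsymbol\delta'\boldsymbol\Sigma\boldsymbol\delta\le\mathbb E\tilde{\boldsymbol\delta}'\boldsymbol\Sigma\tilde{\boldsymbol\delta}\le\mathbb E\tilde{\boldsymbol\delta}'\mathbf S\tilde{\boldsymbol\delta}\le\boldsymbol\delta'\mathbf S\boldsymbol\delta+4\max_jS_{jj}/k.\qquad∎$$

Put $D=\mathsf{df}(v)$, $k=\lceil\omega^2/v^2\rceil$ and $\mathbf S=\sum_as_a\boldsymbol\zeta_a\boldsymbol\zeta_a'$. Since $s_a\le1$, the chi-square inequalities of Laurent and Massart (2000) give

$$\mathbb P\Big(\sum_as_az_a^2<D/2\Big)\le e^{-D/16},\qquad \mathbb P\Big(\sum_as_az_a^2>2D\Big)\le e^{-D/16}.$$

By a union bound, three statements hold together except with probability $\{(2J+1)^k+J+1\}e^{-D/16}\le\gamma/2$:

- the hypothesis of Lemma SA-1, with $\boldsymbol\Sigma=D\boldsymbol\Omega/2$;
- $\max_jS_{jj}\le2\omega^2D$;
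- $\sum_as_az_a^2\le2D$.

Given any $\mathbf z$ satisfying the last bound, each coordinate of $\sum_a(1-s_a)\sigma z_a\sqrt{\kappa_a}\boldsymbol\zeta_a$ is Gaussian with variance at most $2k\sigma^4D$. Here we used $(1-s_a)\kappa_a=s_a\sigma^2/v^2$. All coordinates are thus at most $\sigma^2D$ in absolute value, except with probability $2Je^{-D/(4k)}\le\gamma/2$.

Let $\boldsymbol\delta=\widehat{\mathbf w}-\mathbf w_0$. Use the first-order condition, and split $z_a=s_az_a+(1-s_a)z_a$. On the events above,

$$\|\mathbf B\boldsymbol\delta\|^2\le\mathbf U'\mathbf B\boldsymbol\delta\le\sigma\sqrt{2D}\,\|\mathbf B\boldsymbol\delta\|+2\sigma^2D,$$

so $\|\mathbf B\boldsymbol\delta\|^2\le6\sigma^2D$. Since $s_a\le\kappa_av^2/\sigma^2$, we get $\boldsymbol\delta'\mathbf S\boldsymbol\delta\le6v^2D$. Lemma SA-1 now gives $\|\boldsymbol\delta\|_\Omega^2\le28v^2$. ∎

### SA-2.5 Proof of Theorem 3

Let $\nu_k^2=\omega_0^2+\|\widehat{\mathbf w}_k-\boldsymbol\beta\|_\Omega^2$, and expand $\boldsymbol\xi$ as an unobserved donor in (2.3). Given $\widehat{\mathbf w}_k$, the residuals in $F_k$ are $r_a=\sqrt{\kappa_a}G_a+\sigma z_a$ for $a\ge1$. The $G_a$, $a\in F_k$, are i.i.d. $\mathsf N(0,\nu_k^2)$ and independent of the $z_a$. Also,

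$$\widehat Y-Y_{1T}(0)=\sum_k\sum_{a\in F_k}\lambda_a(c_ar_a-G_a)-e_T.$$

By stochastic domination, each of $\widehat\nu_k\ge\nu_k$ and $\widehat\sigma_k\ge\sigma$ fails with probability at most $\gamma$.

Split the $k$th inner sum into the part over $P_k\cup Q_k$ and the rest. The first part is centered Gaussian given $\widehat{\mathbf w}_k$. The second is centered Gaussian given $(\widehat{\mathbf w}_k,\widehat\nu_k,\widehat\sigma_k)$. When the two variance bounds hold, these conditional variances add up to at most $\widehat V_k$.

Each of the four parts, and $e_T$, exceeds $z$ standard deviations in absolute value with probability at most $\gamma$. Outside events of total probability $9\gamma=\alpha\pi$, the error is therefore at most

$$z\widehat\sigma_1+z\sum_k(2\widehat V_k)^{1/2}\le z(\widehat\sigma_1+2\widehat V^{1/2}).$$

Markov's inequality gives (3.1).

For the length, put $C=\chi_{1-\gamma}/\chi_\gamma$. With probability at least $1-4\gamma$, we have $\widehat\nu_k^2\le C\tilde\nu^2$ and $\widehat\sigma_k^2\le C\tilde\sigma^2$ for both $k$. The bracket in $\widehat V_k$ equals $\widehat\sigma_k^2/\kappa_a$ on $P_k$ and $\widehat\nu_k^2$ on $Q_k$. Elsewhere it is at most the smaller of these two.

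By the definitions, $\tilde\sigma^2/\kappa_a\le\tilde\nu^2$ on $P_k$, and the reverse holds on $Q_k$. Every bracket is thus at most $C\min\{\tilde\nu^2,\tilde\sigma^2/\kappa_a\}$. By (2.4), $\widehat V\le2C\,R(\tilde\nu,\tilde\sigma)^2$, and the bound follows. ∎

### SA-2.6 Proof of Theorem A

(a) The weights and the scores $S_{T_0-ip}$, $0\le i\le N$, are built from $N+2$ blocks of increments that are at least $q$ periods apart. The joint law of such blocks is within $(N+1)\beta(q)$ of the product of their marginals in total variation (Yu, 1994). Under the product law, the scores are i.i.d. given $\widehat{\mathbf w}$. So $S_{T_0}$ falls outside $[S_{(k)},S_{(N+1-k)}]$ with probability at most $2k/(N+1)\le\alpha$.

(b) Condition (TA.i) gives $\beta(q)=0$. Write $\bar{\mathbf z}_i=\mathbf Z_i+\mathbf E_i$ for the trend and noise parts. The $\mathbf Z_i$ are i.i.d. with covariance $c_b\bar{\boldsymbol\Omega}$, where $c_b=(2b^2+1)/(3b)\asymp b$.

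Splitting time into residue classes modulo $q$ shows that each $E_{ij}$ is sub-Gaussian with variance proxy $O(1/b)$. Blocks whose indices are congruent modulo $q$ are independent. Since $M/\log J\asymp\phi^{-2/3}\to\infty$, Bernstein's inequality and a union bound give, with probability tending to one,

$$\max_j\frac1M\sum_iE_{ij}^2\lesssim\frac1b,\qquad \max_j\frac1M\sum_iZ_{ij}^2\lesssim b.$$

For fixed $\boldsymbol\theta$, the average $M^{-1}\sum_i(\boldsymbol\theta'\mathbf Z_i)^2$ falls below half its mean with probability at most $e^{-cM}$. Apply Lemma SA-1 with averages of $\lfloor c'M/\log J\rfloor$ vectors, for a small constant $c'$. With probability tending to one,

$$\nu(\widehat{\mathbf w})^2\lesssim\frac1{bM}\sum_i\big(\boldsymbol\theta(\widehat{\mathbf w})'\mathbf Z_i\big)^2+\frac{\log J}M.$$

Compare $\widehat{\mathbf w}$ with a minimizer of $\nu$, using the triangle inequality and $\|\boldsymbol\theta(\mathbf w)\|_1=2$. This bounds the first term by $O_{\mathbb P}(\nu_*^2+b^{-2})$. Hence

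$$\nu(\widehat{\mathbf w})=O_{\mathbb P}(\nu_*+\phi^{1/3}). \tag{SA.5}$$

Given $\widehat{\mathbf w}$, each score has second moment $O(1+(h+\ell)\nu(\widehat{\mathbf w})^2)$. The bound on $p$ gives $k\ge(N+1)\alpha/4$. Both $S_{(k)}^2$ and $S_{(N+1-k)}^2$ are at most $k^{-1}\sum_{i=1}^NS_{(i)}^2$, so Markov's inequality proves the claim.

(c) Each score is $S_t=\varepsilon_{1,t+h}$ plus a remainder whose second moment, given $\widehat{\mathbf w}$, is $O(b^{-1}+(h+b)\nu(\widehat{\mathbf w})^2)$. By (SA.5), this is $O_{\mathbb P}(\phi^{1/3}+h\phi^{2/3})=o_{\mathbb P}(1)$.

Also $p=o(T_0)$, so $N\to\infty$. The Dvoretzky–Kiefer–Wolfowitz inequality, applied given $\widehat{\mathbf w}$, shows that the two order statistics converge to the stated quantiles. Finally,

$$\mathbf x_T'\widehat{\mathbf w}+\bar g_{T_0}=Y_{1T}(0)-S_{T_0}=r+\mathbf x_T'\mathbf w_0+o_{\mathbb P}(1).\qquad∎$$

## References

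Abadie, A., Diamond, A., and Hainmueller, J. (2010). Synthetic control methods for comparative case studies. *JASA* 105.

Armstrong, T., and Kolesár, M. (2018). Optimal inference in a class of regression models. *Econometrica* 86.

Ben-Michael, E., Feller, A., and Rothstein, J. (2021). The augmented synthetic control method. *JASA* 116.

Birgé, L. (1983). Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete* 65.

Cattaneo, M., Feng, Y., Palomba, F., and Titiunik, R. (2025). Uncertainty quantification in synthetic controls with staggered treatment adoption. arXiv:2210.05026.

Cattaneo, M., Feng, Y., and Titiunik, R. (2021). Prediction intervals for synthetic control methods. *JASA* 116. arXiv:1912.07120.

Chernozhukov, V., Wüthrich, K., and Zhu, Y. (2021). An exact and robust conformal inference method for counterfactual and synthetic controls. *JASA* 116.

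Do Ba, K., Indyk, P., Price, E., and Woodruff, D. (2010). Lower bounds for sparse recovery. *SODA*.

Donoho, D. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* 22.

Guo, D., Shamai, S., and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inf. Theory* 51.

Jacod, J., Li, Y., Mykland, P., Podolskij, M., and Vetter, M. (2009). Microstructure noise in the continuous case: the pre-averaging approach. *Stoch. Process. Appl.* 119.

Laurent, B., and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* 1.

Liu, Z., and Xu, Y. (2026). The harmonic synthetic control method. arXiv:2605.20359.

Masini, R., and Medeiros, M. (2021). Counterfactual analysis with artificial controls. *JASA* 116.

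Mei, Z., and Shi, Z. (2024). On LASSO for high dimensional predictive regression. arXiv:2212.07052.

Mendelson, S. (2017). "Local" vs. "global" parameters: breaking the Gaussian complexity barrier. *Ann. Statist.* 45.

Neykov, M. (2023). On the minimax rate of the Gaussian sequence model under bounded convex constraints. arXiv:2201.07329.

Oliveira, R. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Relat. Fields* 166.

Pathak, R., Wainwright, M., and Xiao, L. (2024). Noisy recovery from random linear observations: sharp minimax rates under elliptical constraints. *Ann. Statist.* 52.

Shi, Z., Xi, J., and Xie, H. (2025). A synthetic business cycle approach to counterfactual analysis with nonstationary macroeconomic data. arXiv:2505.22388.

Spruk, R. (2026). Honest inference for synthetic controls with imperfect fit. arXiv:2610.32383.

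Yang, Y., and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* 27.

Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. *Ann. Probab.* 22.
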